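\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\pd}{\mathrm{PD}}
\newcommand{\LV}{\mathrm{LV}}
\newcommand{\SV}{\mathrm{SV}}
\newcommand{\Sel}{\mathrm{Sel}}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{theoremext}{Theorem}
\renewcommand{\thetheoremext}{\Alph{theoremext}}

\title{Lipschitz Volumes for Persistent Homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper proves a stability theorem for nearly optimal representatives of persistent homology, in every degree and on every finite simplicial complex. To each birth-death pair that is separated from the rest of the diagram we assign a real chain, its Lipschitz volume. The chain represents the pair up to a noise bandwidth, is at most $1+\eta$ times as large as the optimal volume, and is computed by convex programming. It is a Lipschitz function of the filtration, from the supremum norm to the $\ell^1$ norm. For $N$ simplices the Lipschitz constant has order $\log N$, and we show that this order is the best possible. For pairs that are not separated, the same bound holds class by class, and over any field we construct a H\"older-stable distribution that locates the pairs. Finally, we prove that no comparable theorem holds for chains over $\Z/2\Z$, even if they are chosen at random.
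\end{abstract}

\section{Introduction}

Persistent homology (PH) \cite{elz,zc} summarizes the shape of data by a persistence diagram, a multiset of birth-death pairs. Its use on noisy data rests on the stability theorem \cite{ceh}: if the level of every simplex changes by at most $\delta$, the diagram moves by at most $\delta$. In applications one also wants the structure in the data that is responsible for a pair. The usual representatives of this structure are unstable. Bendich, Bubenik, and Wagner \cite{bbw} call this the fundamental conundrum of topological data analysis.

\subsection{Persistent homology and optimal volumes}

Let $X$ be a finite simplicial complex, $k\ge0$ a degree, and $\Bbbk$ a field. Let $N\ge3$ be the number of $(k+1)$-simplices. A \emph{level function} is a map $f:X\to\R$ with $f(\sigma)\le f(\sigma')$ whenever $\sigma\subseteq\sigma'$. It gives subcomplexes $X_t=\{\sigma\mid f(\sigma)\le t\}$ and a diagram $\pd_k(f)$. By a \emph{pair} we mean a point of $\pd_k(f)$ with finite death time. Distances in the plane are measured in the $\ell^\infty$ norm.

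Order the simplices by level, breaking ties so that faces come first. A pair $p=(b,d)$ then has a birth simplex $\tau_0$ and a death simplex $\omega_0$. Consider the chains
\begin{equation}\label{eq:triangular}
z=\omega_0+(\text{a combination of earlier $(k+1)$-simplices}).
\end{equation}
An \emph{optimal volume} \cite{voc} is a smallest such chain for which $\tau_0$ is the last simplex of $\partial z$. A \emph{stable volume} $\SV_\epsilon$ with bandwidth $\epsilon<d-b$ \cite{sv} is a smallest such chain for which all simplices of $\partial z$ have level less than $b+\epsilon$. Size means the number of simplices. Over $\R$ it is usually replaced by the \emph{mass} $\|z\|_1$, the sum of the absolute values of the coefficients.

\subsection{The problem of stability}

Attach two discs to a circle of level $0$, at levels $t_1,t_2\gg\epsilon$. The only pair is $(0,\min(t_1,t_2))$. When $t_1$ crosses $t_2$, both the optimal volume and the stable volume jump from one disc to the other. With real coefficients we can avoid the jump, by moving weight gradually between the discs while $|t_1-t_2|$ is smaller than the bandwidth.

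We ask whether this can always be done. In general there are exponentially many competing volumes, and noise moves all simplices at once. A counterpart of the stability theorem should therefore use the supremum norm of the noise, and its constant should depend only weakly on $N$. The representative should also be nearly minimal, since otherwise it does not locate anything.

\subsection{Stable volumes and the statistical approach in previous research}

Obayashi \cite{sv} proved that the stable volume is the intersection of the optimal volumes of nearby filtrations. That theorem concerns degree $n-1$ for complexes in $\R^n$. It also needs an order condition, which forbids the noise to move an earlier simplex past the death simplex. An example in \cite{sv} shows that nearby optimal volumes can be disjoint without this condition.

The statistical approach \cite{bbw,bwy} perturbs the input at random and records how often each simplex is used. These frequencies are Lipschitz. For Gaussian noise the bound treats one simplex at a time and uses the Euclidean norm of the perturbation, which can exceed the supremum norm by the square root of the input size. For compactly supported noise the stated constants grow with the input size.

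\subsection{Other related work}

Basu and Cox \cite{bc} bound averaged distances between harmonic subspaces by norms of $f-g$ that sum over the simplices. Hou, Parsa, and Wang \cite{hpw} prove stability of a barcode built from harmonic chains. Dhar, Natarajan, and Rathod \cite{dnr} use approximate representatives, as we do, and prove approximate stability of their enclosing radius. Franc and Virk \cite{fv} study when death simplices survive a perturbation. Weighill and Zhou \cite{wz} spread birth and death simplices over a window by least squares, and give only heuristic grounds for stability. We know of no earlier theorem that bounds the change of a nearly minimal representative by $\|f-g\|_\infty$ with a constant polylogarithmic in $N$.

The closest result outside topology is due to Epasto, Mahdian, Mirrokni, and Zampetakis \cite{emmz}. They show that a soft maximum of $N$ numbers has optimal Lipschitz constant of order $\log N$ from $\ell^\infty$ to $\ell^1$. This corresponds to the case of parallel discs. Stabilizing a linear program by regularization and then rounding it is also a known idea; see Kumabe and Yoshida \cite{ky}.

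\subsection{Results}

Fix a bandwidth $\epsilon>0$ and a tolerance $0<\eta\le1$. Logarithms are natural, and
\[
L=200\,\eta^{-1/2}\log(N/\eta).
\]

\begin{definition}\label{def:volume}
Let $p=(b,d)\in\R^2$ and $r>0$. A chain $z\in C_{k+1}(X;\Bbbk)$ is an \emph{$r$-volume} of $p$ if
\begin{enumerate}
\item $z$ lies in $X_{d+r}$ and $\partial z$ lies in $X_{b+r}$;
\item there is no chain $u$ in $X_{d-r}$ such that $\partial(z-u)$ lies in $X_{b-r}$.
\end{enumerate}
A pair is \emph{isolated} if it has multiplicity one and lies at distance more than $2\epsilon$ from the diagonal and from all other pairs.
\end{definition}

Thus an $r$-volume realizes the birth and death times of $p$ up to an error $r$. If $p$ is isolated and $r\le2\epsilon$, the second condition amounts to $\lambda_{f,p}(z)\neq0$ for a linear form $\lambda_{f,p}$ (Section~\ref{sec:prelim}). We scale this form to be $1$ on the chains \eqref{eq:triangular}, and call $z$ \emph{normalized} if $\lambda_{f,p}(z)=1$. Over $\R$, let $m(f,p)$ be the least mass of a normalized $\epsilon$-volume. It is at most the mass of the optimal volume, and at most the mass of $\SV_\epsilon$.

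\begin{theorem}\label{thm:main}
Let $\Bbbk=\R$. To every level function $f$ and every isolated pair $p$ of $f$ we can assign a chain $\LV(f,p)$ with the following properties.
\begin{enumerate}
\item $\LV(f,p)$ is a normalized $2\epsilon$-volume of $p$.
\item $\|\LV(f,p)\|_1\le(1+\eta)\,m(f,p)$.
\item If $q$ is an isolated pair of $g$ and $\delta=\|f-g\|_\infty+\|p-q\|_\infty\le\epsilon/4$, then
\[
\|\LV(f,p)-c\,\LV(g,q)\|_1\le L\,\frac{\delta}{\epsilon}\,m(f,p).
\]
Here $c\ne0$ converts between the two normalizations: it is the value of $\lambda_{g,q}$ on an optimal volume of $p$.
\end{enumerate}
\end{theorem}

We call $\LV(f,p)$ the \emph{Lipschitz volume}. For pairs matched by the stability theorem, $\delta\le2\|f-g\|_\infty$. There is no assumption on the degree or on an embedding, and there is no order condition. The chain can be approximated in polynomial time. Isolation serves only to single out one class; Theorem~\ref{thm:classes} gives the same bound for arbitrary classes.

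Pairs that are close together can be located collectively, over any field. The next theorem is a version of the statistical approach for the supremum norm.

\begin{theorem}\label{thm:freq}
Let $\Bbbk$ be any field. To every $f$ and every pair $p=(b,d)$ with $d-b>2\epsilon$ we can assign a random set $S$ of $(k+1)$-simplices with the following properties.
\begin{enumerate}
\item $S$ always supports a $2\epsilon$-volume of each pair at distance less than $\epsilon/2$ from $p$, and these volumes can be chosen linearly independent.
\item $\mathbb E|S|\le(1+\eta)|S_0|$, where $S_0$ is the union of the supports of optimal volumes of the pairs within distance $\epsilon$ of $p$.
\item The normalized frequencies $\rho_{f,p}(\omega)=\Pr[\omega\in S]/\mathbb E|S|$ satisfy
\[
\|\rho_{f,p}-\rho_{g,q}\|_1\le33\log N\sqrt{\frac{\delta}{\eta\epsilon}},\qquad
\delta=\|f-g\|_\infty+\|p-q\|_\infty .
\]
\end{enumerate}
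\end{theorem}

Neither the logarithm nor the use of real chains in Theorem~\ref{thm:main} is an artifact of the proof.

\begin{theorem}\label{thm:lower}
\begin{enumerate}
\item[(a)] For every $k\ge0$ there are complexes with arbitrarily large $N$ on which any assignment with the three properties of Theorem~\ref{thm:main}, with $L'$ in place of $L$, has $L'\ge\frac1{25}\log N$.
\item[(b)] Let $\Bbbk=\Z/2\Z$ and $k\ge1$. There are constants $c_k,C_k>0$ and complexes with arbitrarily large $N$ with the following property. For any assignment of random $2\epsilon$-volumes to isolated pairs, there are $f,g$ with a common isolated pair and
\[
\|f-g\|_\infty\le C_k\,\epsilon/\sqrt N
\]
such that, under every coupling, the two volumes differ in at least $c_kN$ simplices with probability at least $1/2$.
\end{enumerate}
\end{theorem}

In the codimension-one setting of \cite{sv} the obstruction (b) disappears. There, Lipschitz volumes can be rounded to random sets of simplices with no loss in the bounds (Corollary~\ref{cor:codim1}).

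\subsection{Organization of the paper}

Section~\ref{sec:prelim} describes volumes by nested subspaces. Section~\ref{sec:selection} proves a selection theorem for such subspaces, which is the core of the paper. Section~\ref{sec:lv} applies it to PH, and Section~\ref{sec:freq} proves Theorem~\ref{thm:freq}. Section~\ref{sec:impl} treats computation. Section~\ref{sec:examples} gives the examples that prove Theorem~\ref{thm:lower}, and Section~\ref{sec:conclusion} discusses limitations.

\section{Persistent homology, volumes, and norms}\label{sec:prelim}

\subsection{Reduced bases}

A \emph{reduced basis} consists of one chain $v_\omega=\omega+(\text{earlier simplices})$ for each $(k+1)$-simplex $\omega$, such that the nonzero chains $\partial v_\omega$ have distinct last simplices $\tau_\omega$. Put $p_\omega=(f(\tau_\omega),f(\omega))$, or $p_\omega=(-\infty,f(\omega))$ if $\partial v_\omega=0$.

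\begin{theoremext}[\cite{elz,zc,cem}]
A reduced basis exists, and $\tau_\omega$ does not depend on its choice. The points $p_\omega$ that are finite and off the diagonal are the pairs of $f$, counted with multiplicity.
\end{theoremext}

For a pair $p=p_\omega$ we write $v_p$ for $v_\omega$. Replacing $v_p$ by an optimal volume of $p$ gives another reduced basis, so we take $v_p$ to be an optimal volume. Let $\lambda_{f,p}(z)$ be the coefficient of $v_p$ in $z$. By triangularity, it equals $1$ on all chains \eqref{eq:triangular}.

\subsection{Windows}

For any point $p=(b,d)\in\R^2$, write $p+t=(b+t,d+t)$. Define
\begin{align*}
V_f(b,d)&=\{z\in C_{k+1}(X;\Bbbk)\mid z\text{ lies in }X_d,\ \partial z\text{ lies in }X_b\},\\
W^r_f(p)&=V_f(b-r,d+r)+V_f(b+r,d-r),\\
W_f(p)&=W_f^\epsilon(p),\qquad H_f(p)=V_f(p+\epsilon)/W_f(p).
\end{align*}
The \emph{$r$-window} of $p$ is $(b-r,b+r]\times(d-r,d+r]$. The next lemma is a chain-level form of the usual count of pairs in a rectangle \cite{ceh}.

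\begin{lemma}\label{lem:basis}
$V_f(p)$ is spanned by the $v_\omega$ with $p_\omega\le p$ coordinatewise. $W^r_f(p)$ is spanned by the $v_\omega$ such that $p_\omega\le p+r$ and $p_\omega$ is outside the $r$-window. The $r$-volumes of $p$ are the elements of $V_f(p+r)\setminus W_f^r(p)$.
\end{lemma}

\begin{proof}
The last simplex of $\sum c_\omega v_\omega$ is the last $\omega$ with $c_\omega\ne0$. The last simplex of its boundary is the last of the corresponding $\tau_\omega$, since these are distinct. This proves the first statement, and the second follows. For $z\in V_f(p+r)$, a chain $u$ as in Definition~\ref{def:volume} is the same as a decomposition $z=(z-u)+u$ into the two summands of $W^r_f(p)$.
\end{proof}

In particular, if $p$ is isolated and $0<r\le2\epsilon$, then
\begin{equation}\label{eq:line}
V_f(p+r)=\Bbbk v_p\oplus W^r_f(p),
\end{equation}
and $\lambda_{f,p}$ vanishes on the second summand. The optimal volume and $\SV_\epsilon$ lie in $V_f(p+\epsilon)$, so they are normalized $\epsilon$-volumes.

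The spaces $V_f(p+t)$ and $W_f(p+t)$ increase with $t$. If $\|f-g\|_\infty+\|p-q\|_\infty\le\delta$, the definitions give, for all $t\in\R$,
\begin{equation}\label{eq:interleave}
V_f(p+t)\subseteq V_g(q+t+\delta),\qquad W_f(p+t)\subseteq W_g(q+t+\delta).
\end{equation}
The same holds with $(f,p)$ and $(g,q)$ exchanged.

\subsection{A strongly convex substitute for mass}

Put $\alpha=1+\eta/(4\log N)$. For $x\in\R^N$, H\"older's inequality gives
\begin{equation}\label{eq:norms}
\|x\|_2\le\|x\|_\alpha\le\|x\|_1\le e^{\eta/4}\|x\|_\alpha .
\end{equation}
The function $F(x)=\frac12\|x\|_\alpha^2$ is continuously differentiable. We have $|\nabla F(x)_i|=\|x\|_\alpha^{2-\alpha}|x_i|^{\alpha-1}$, so $\|\nabla F(x)\|_\infty\le\|x\|_\alpha$. We use the following standard form of the uniform convexity of $\ell^\alpha$ for $1<\alpha\le2$.

\begin{theoremext}[\cite{bcl}]\label{thm:bcl}
For all $x,y\in\R^N$,
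\[
F(y)\ge F(x)+\langle\nabla F(x),y-x\rangle+\tfrac{\alpha-1}{2}\|y-x\|_\alpha^2 .
\]
Consequently $\langle\nabla F(y)-\nabla F(x),y-x\rangle\ge(\alpha-1)\|y-x\|_\alpha^2$.
\end{theoremext}

\section{Lipschitz selection from nested affine subspaces}\label{sec:selection}

A \emph{nested family} $A=(A_t)_{t\ge0}$ is an increasing family of nonempty affine subspaces of $\R^N$. It takes only finitely many values. Put $m(A)=\min_{z\in A_0}\|z\|_1$. Two nested families are \emph{$\delta$-interleaved} if $A_t\subseteq A'_{t+\delta}$ and $A'_t\subseteq A_{t+\delta}$ for all $t\ge0$.

We use the parameters
\[
\mu=\frac{\eta}{4N},\qquad a=\mu(\alpha-1)=\frac{\eta^2}{16N\log N},\qquad\Lambda=16\log(N/\eta).
\]
Let $\nu$ be the probability measure on $[0,1/4]$ with density proportional to $e^{\Lambda t}$.

\begin{definition}\label{def:sel}
Suppose first that $\epsilon=1$. Let $\pi_t$ be the Euclidean projection onto $A_t$. For $s\ge0$, let $x_s$ be the unique minimizer over $\R^N$ of
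\begin{equation}\label{eq:program}
\mu\|x\|_\alpha^2+\int\|x-\pi_{s+t}(x)\|_2^2\,d\nu(t),
\end{equation}
and put
\[
z_s=\int\pi_{s+t}(x_s)\,d\nu(t),\qquad\Sel(A)=4\int_{1/4}^{1/2}z_s\,ds .
\]
For general $\epsilon$, apply this construction to $(A_{\epsilon t})_{t\ge0}$.
\end{definition}

The construction is homogeneous: $\Sel(cA)=c\,\Sel(A)$ for $c\ne0$.

\begin{theorem}\label{thm:selection}
We have $\Sel(A)\in A_{3\epsilon/4}$ and $\|\Sel(A)\|_1\le(1+\eta)\,m(A)$. If $A$ and $A'$ are $\delta$-interleaved with $\delta\le\epsilon/4$, then
\[
\|\Sel(A)-\Sel(A')\|_1\le L\,\frac\delta\epsilon\,m(A).
\]
\end{theorem}

Strong convexity and averaging over $s$ would give only a bound of order $\sqrt\delta$. The exponential weight makes noise act multiplicatively on the penalty in \eqref{eq:program}, and this supplies a second factor $\sqrt\delta$. The two claims below make this precise.

For the rest of the section let $\epsilon=1$. Let $\Pi_t$ be the orthogonal projection onto the linear subspace parallel to $A_t$, and put
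\[
R_s=\int(I-\Pi_{s+t})\,d\nu(t).
\]
Define $\Pi'_t$ and $R'_s$ from $A'$ in the same way. Inequalities between symmetric matrices refer to their quadratic forms. We have $0\le R_s\le I$, and $R_s$ decreases in $s$.

Choose $z_*\in A_0$ with $\|z_*\|_1=m:=m(A)$. For $0\le R\le I$, let $x(R)$ be the minimizer and $\Phi(R)$ the minimum of
\[
\mu\|x\|_\alpha^2+\langle x-z_*,R(x-z_*)\rangle,
\]
and put $z(R)=x(R)-R(x(R)-z_*)$. The function $\Phi$ increases with $R$, and $0\le\Phi\le\mu m^2$. The first-order condition is
\begin{equation}\label{eq:foc}
\mu\nabla F(x(R))+R(x(R)-z_*)=0 .
\end{equation}
Since $x-\pi_t(x)=(I-\Pi_t)(x-z_*)$, we have $z_s=z(R_s)$. Since $z_*\in A'_\delta$, the corresponding point for $A'$ is $z'_s=z(R'_s)$ when $s\ge\delta$.

\begin{claim}\label{claim:mult}
For $s\ge\delta$ we have $R_{s+\delta}\le R'_s\le R_{s-\delta}$. For $s,h\ge0$ we have
\[
R_s-R_{s+h}\le(e^{\Lambda h}-1)(R_{s+h}+aI).
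\]
\end{claim}

\begin{claim}\label{claim:key}
Let $0\le Q\le R\le I$ and $R-Q\le\gamma(Q+aI)$. Then
\[
\|z(R)-z(Q)\|_1\le2\sqrt{\gamma\,(\Phi(R)-\Phi(Q))/a}.
\]
\end{claim}

\begin{proof}[Proof of Theorem~\ref{thm:selection}]
The claims show that $z_s$ is continuous in $s$. For $s\le1/2$ it is an average of points of $A_{3/4}$. Hence $\Sel(A)\in A_{3/4}$.

For any $R$, the bound $\Phi(R)\le\mu m^2$ gives $\|x(R)\|_\alpha\le m$. By \eqref{eq:foc}, $z(R)=x(R)+\mu\nabla F(x(R))$. Therefore
\[
\|z(R)\|_1\le(e^{\eta/4}+\mu N)\,m\le(1+\eta)\,m .
\]
This bounds both $\|\Sel(A)\|_1$ and $\|\Sel(A')\|_1$. If $2\Lambda\delta>1$, their difference has norm at most $4m\le8\Lambda\delta m\le L\delta m$.

Now let $2\Lambda\delta\le1$ and $s\in[1/4,1/2]$. Both $R_s$ and $R'_s$ lie between $R_{s+\delta}$ and $R_{s-\delta}$. By Claim~\ref{claim:mult}, we can apply Claim~\ref{claim:key} to each of them, with $Q=R_{s+\delta}$ and $\gamma=4\Lambda\delta\ge e^{2\Lambda\delta}-1$. This gives
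\[
\|z_s-z'_s\|_1\le4\sqrt{4\Lambda\delta\,(\Phi(R_{s-\delta})-\Phi(R_{s+\delta}))/a}.
\]
The differences telescope:
\[
4\int_{1/4}^{1/2}\bigl(\Phi(R_{s-\delta})-\Phi(R_{s+\delta})\bigr)ds
\le4\int_{1/4-\delta}^{1/4+\delta}\Phi(R_s)\,ds\le8\delta\mu m^2 .
\]
By the Cauchy--Schwarz inequality,
\[
\|\Sel(A)-\Sel(A')\|_1\le4\sqrt{\frac{32\Lambda}{\alpha-1}}\,\delta m
\le4\sqrt{2048}\;\eta^{-1/2}\log(N/\eta)\,\delta m\le L\delta m .\qedhere
\]
\end{proof}

\subsection{Proof of Claim~\ref{claim:mult}}

For $t\ge\delta$ we have $A_{t-\delta}\subseteq A'_t\subseteq A_{t+\delta}$, so $\Pi_{t-\delta}\le\Pi'_t\le\Pi_{t+\delta}$. Integration gives the first statement.

The ranges of the $\Pi_t$ are nested, so there is an orthonormal basis adapted to all of them. A basis vector that enters at time $\theta\in[0,\infty]$ is an eigenvector of $R_s$ with eigenvalue $G(\theta-s)$, where $G$ is the distribution function of $\nu$. Put $a_0=1/(e^{\Lambda/4}-1)$, and let $\bar u$ be the point of $[0,1/4]$ nearest to $u$. Then $G(u)+a_0=a_0e^{\Lambda\bar u}$, and so
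\[
G(u)-G(u-h)\le(e^{\Lambda h}-1)\,(G(u-h)+a_0).
\]
Finally $a_0\le a$, because $(N/\eta)^4-1\ge(N^4-1)/\eta^2\ge16N(\log N)/\eta^2$ for $N\ge3$. \qed

\subsection{Proof of Claim~\ref{claim:key}}

Put $K=R-Q$, $y=x(R)-z_*$, $w=x(Q)-x(R)$, and $\Theta^2=\gamma(\Phi(R)-\Phi(Q))$ with $\Theta\ge0$. Using $x(R)$ as a competitor in the problem for $Q$ gives $\Phi(Q)\le\Phi(R)-\langle y,Ky\rangle$. Hence
\begin{equation}\label{eq:drop}
\gamma\langle y,Ky\rangle\le\Theta^2 .
\end{equation}
Subtracting the two conditions \eqref{eq:foc} gives
\[
\mu\bigl(\nabla F(x(Q))-\nabla F(x(R))\bigr)+Qw=Ky .
\]
Take the inner product with $w$, and put $E=a\|w\|_\alpha^2+\langle w,Qw\rangle$. By Theorem~\ref{thm:bcl} and the Cauchy--Schwarz inequality for $K\ge0$,
\[
E\le\langle w,Ky\rangle\le\langle w,Kw\rangle^{1/2}\langle y,Ky\rangle^{1/2}.
\]
The hypothesis on $K$ and $\|w\|_2\le\|w\|_\alpha$ give $\langle w,Kw\rangle\le\gamma E$. With \eqref{eq:drop} we obtain $E\le\Theta^2$.

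Now $z(Q)-z(R)=w-Qw+Ky$. Since $Q\le I$ and $K\le2\gamma I$, the three terms satisfy
\[
\|w\|_1\le e^{1/4}\Theta/\sqrt a,\qquad
\|Qw\|_2^2\le\langle w,Qw\rangle\le\Theta^2,\qquad
\|Ky\|_2^2\le2\gamma\langle y,Ky\rangle\le2\Theta^2 .
\]
Since $\sqrt N\le1/(4\sqrt a)$, we conclude that
\[
\|z(Q)-z(R)\|_1\le\Bigl(e^{1/4}+\frac{1+\sqrt2}{4}\Bigr)\frac{\Theta}{\sqrt a}\le\frac{2\Theta}{\sqrt a}.
\]
This proves the claim. \qed

\section{Lipschitz volumes}\label{sec:lv}

\subsection{The general case}

Let $\Bbbk=\R$ and identify $C_{k+1}(X;\R)$ with $\R^N$. A class $h\in H_f(p)$ is a coset of $W_f(p)$. Let $\|h\|$ be the least mass of its elements.

\begin{definition}
For $p\in\R^2$ and $h\in H_f(p)$, the \emph{Lipschitz volume} of $h$ is
\[
\LV(f,p,h)=\Sel\bigl((h+W_f(p+t))_{t\ge0}\bigr).
\]
For an isolated pair $p$, we put $\LV(f,p)=\LV(f,p,v_p+W_f(p))$.
\end{definition}

The next theorem makes no assumption on the diagrams.

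\begin{theorem}\label{thm:classes}
The chain $\LV(f,p,h)$ lies in $h+W_f(p+\frac34\epsilon)$ and has mass at most $(1+\eta)\|h\|$. If $h'\in H_g(q)$ has a representative in common with $h$, and $\delta=\|f-g\|_\infty+\|p-q\|_\infty\le\epsilon/4$, then
\[
\|\LV(f,p,h)-\LV(g,q,h')\|_1\le L\,\frac\delta\epsilon\,\|h\| .
\]
\end{theorem}

\begin{proof}
For a common representative $z$, the families $z+W_f(p+t)$ and $z+W_g(q+t)$ are $\delta$-interleaved by \eqref{eq:interleave}. All assertions now follow from Theorem~\ref{thm:selection}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By \eqref{eq:line}, $h=v_p+W_f(p)$ is the set of normalized $\epsilon$-volumes. So $\|h\|=m(f,p)$, which gives (2). By Lemma~\ref{lem:basis}, for $t<\epsilon$ the space $W_f(p+t)$ lies in $V_f(p+2\epsilon)$ and in the kernel of $\lambda_{f,p}$. This gives (1).

For (3), we have $v_p\in V_g(q+\epsilon)$ by \eqref{eq:interleave}. Also $v_p\notin W_g(q)$, because $W_g(q)\subseteq W_f(p+\delta)$. Hence \eqref{eq:line} for $g$ shows that $v_p\in c\,v_q+W_g(q)$, with $c=\lambda_{g,q}(v_p)\ne0$. Apply Theorem~\ref{thm:classes} to $h'=c\,v_q+W_g(q)$ and use homogeneity.
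\end{proof}

Theorem~\ref{thm:classes} also covers clusters of pairs, such as those of a crystal lattice. Suppose that $p$ is farther than $2\epsilon$ from the diagonal, and that all pairs of $f$ within $2\epsilon$ of $p$ are within $\epsilon/2$. Let $U$ be the span of their optimal volumes, and let $\|f-g\|_\infty\le\epsilon/4$. Then $U\subseteq V_g(p+\epsilon)$, and $U\cap W_g(p)\subseteq U\cap W_f(p+\epsilon/4)=0$. By the stability theorem, $H_f(p)$ and $H_g(p)$ have the same dimension. So $U$ identifies these two spaces, and the Lipschitz bound holds for every class of the cluster.

\subsection{A special case: the $(n-1)$th PH in $\R^n$}

Assume, as in \cite{sv}, that $X$ triangulates an $n$-dimensional convex subset of $\R^n$, with $n\ge2$ and $k=n-1$. We regard chains over $\Z/2\Z$ as sets of simplices.

\begin{cor}\label{cor:codim1}
In this setting, each isolated pair has a random $2\epsilon$-volume $Z(f,p)$ over $\Z/2\Z$ with $\mathbb E|Z(f,p)|\le(1+\eta)|\SV_\epsilon|$, where $\SV_\epsilon$ is the stable volume of $p$. In the situation of Theorem~\ref{thm:main}(3), there is a coupling with
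\[
\mathbb E\,|Z(f,p)\mathbin\triangle Z(g,q)|\le L\,\frac\delta\epsilon\,|\SV_\epsilon| .
\]
\end{cor}

\begin{proof}
Add an outer cell $\omega_\infty$, on which all chains take the value $0$. We use the persistence tree \cite{schweinhart,voc}. It is a tree on the $n$-cells with root $\omega_\infty$. Every $n$-simplex $\omega$ is a death simplex, and its optimal volume over $\Z/2\Z$ is the set $D(\omega)$ consisting of $\omega$ and its descendants.

Orient the $n$-simplices by $\R^n$. The coefficient of an $(n-1)$-simplex in $\partial z$ is then, up to sign, the difference of the values of $z$ on its two cofaces. So the boundary of an indicator chain has the same support over $\R$ as over $\Z/2\Z$. It follows that the chains $1_{D(\omega)}$ form a reduced basis over both fields, and that $m(f,p)\le|\SV_\epsilon|$. If $\omega^+$ denotes the parent of $\omega$, telescoping gives $z=\sum_\omega(z(\omega)-z(\omega^+))1_{D(\omega)}$. Thus $\lambda_{f,p}(z)=z(\omega_0)-z(\omega_0^+)$. The proof of Theorem~\ref{thm:main} applies to this basis, and $c=\lambda_{g,q}(1_{D(\omega_0)})$ is then $\pm1$.

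Let $\theta$ be uniform in $[0,1)$ and put $z^\theta(\omega)=\lfloor z(\omega)+\theta\rfloor$. This rounding preserves zero values, equalities between values, and integer differences. So if $z$ is a normalized $2\epsilon$-volume, then so are $z^\theta$ and its reduction modulo $2$. Moreover $\mathbb E\|z^\theta-y^\theta\|_1=\|z-y\|_1$ for all $z,y$.

Let $Z(f,p)$ be $\LV(f,p)^\theta$ modulo $2$. Since $(-z)^\theta=-z^{1-\theta}$ almost surely, changing the sign of a chain does not change the law of its reduced rounding. Both bounds now follow from Theorem~\ref{thm:main}.
\end{proof}

\subsection{Cycles, point clouds, and harmonic representatives}

To minimize the cycle instead of the volume, apply Theorem~\ref{thm:selection} to the family $\partial(h+W_f(p+t))$ in $C_k(X;\R)$. The result is a nearly shortest representative cycle, which is Lipschitz relative to the least mass in $\partial h$. The same applies to the family of cycles homologous in $X_{s+t}$ to a given cycle of $X_s$. Fixed positive weights on the simplices are handled by rescaling the coordinates.

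For the \v Cech or Vietoris--Rips filtration of $n$ labeled points, $\log N\le(k+2)\log n$. Moving each point by at most $\delta$ changes the level function by at most $2\delta$. For unlabeled point clouds $P$ in a fixed box, triangulate the box and put $f_P(\sigma)=\max_{v\in\sigma}\operatorname{dist}(v,P)$. Then $\|f_P-f_{P'}\|_\infty$ is at most the Hausdorff distance, and the constant does not depend on the number of points.

If mass is replaced by the Euclidean norm, as for harmonic representatives, the logarithm disappears.

\begin{prop}
Put $\Sel_2(A)=\frac2\epsilon\int_{\epsilon/4}^{3\epsilon/4}\pi_t(0)\,dt\in A_{3\epsilon/4}$ and $m_2=\|\pi_0(0)\|_2$. Then $\|\Sel_2(A)\|_2\le m_2$. If $A,A'$ are $\delta$-interleaved with $\delta\le\epsilon/4$, then $\|\Sel_2(A)-\Sel_2(A')\|_2\le2\delta m_2/\epsilon$.
\end{prop}

\begin{proof}
Put $M_s=\frac2\epsilon\int_{\epsilon/4}^{3\epsilon/4}(I-\Pi_{s+t})\,dt$, and define $M'_s$ likewise. The two points are $M_0\pi_0(0)$ and $M'_0\pi_0(0)$. We have $0\le M_0\le I$, $M_\delta\le M'_0\le M_{-\delta}$, and $\|M_{\pm\delta}-M_0\|\le2\delta/\epsilon$. Hence $\|M'_0-M_0\|\le2\delta/\epsilon$.
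\end{proof}

\section{Stable frequencies over an arbitrary field}\label{sec:freq}

We now prove Theorem~\ref{thm:freq}. For a set $S$ of $(k+1)$-simplices, let $C(S)$ be the space of chains supported on $S$.

\begin{definition}
For $t<\epsilon$, a set $S$ is a \emph{$t$-carrier} of $(f,p)$ if
\[
V_f(p+\epsilon-t)\subseteq C(S)+W_f(p+t).
\]
Let $\mathcal K_t\subseteq\R^N$ be the convex hull of the indicator vectors of the $t$-carriers, and let $u_t$ be the point of $\mathcal K_t$ with least $\ell^\alpha$ norm.
\end{definition}

As $t$ grows, fewer classes must be carried and each has more representatives. So $\mathcal K_t$ increases, and $u_t$ is a step function of $t$. The set of all $(k+1)$-simplices is a carrier. The empty set is not, since $v_p\notin W_f(p+t)$. Hence $1\le\|u_t\|_1\le N$. By \eqref{eq:norms}, $\phi(t)=\log\|u_t\|_\alpha$ is nonincreasing with values in $[-1/4,\log N]$.

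Choose $t\in[0,\epsilon/2]$ with density proportional to $1/\|u_t\|_1$. Then choose a random $t$-carrier $S$ whose indicator vector has mean $u_t$. Writing $\hat u=u/\|u\|_1$, we obtain
\[
\rho_{f,p}=\frac2\epsilon\int_0^{\epsilon/2}\hat u_t\,dt .
\]

\begin{proof}[Proof of Theorem~\ref{thm:freq}]
(1) Let $p'$ be a pair with $\|p'-p\|_\infty<\epsilon/2$. Then $v_{p'}\in V_f(p+\epsilon-t)$, so $S$ supports a chain $z_{p'}\in v_{p'}+W_f(p+t)$. This chain lies in $V_f(p+\frac32\epsilon)\subseteq V_f(p'+2\epsilon)$. By Lemma~\ref{lem:basis}, $W_f(p+t)$ involves no basis vector of a pair at distance less than $\epsilon/2$ from $p$. So $z_{p'}$ is a $2\epsilon$-volume of $p'$, and these chains are independent.

(2) The $\epsilon$-window of $p$ misses the diagonal, so $S_0$ is a $0$-carrier by Lemma~\ref{lem:basis}. For $t\ge0$ it follows that $\|u_t\|_1\le e^{\eta/4}\|1_{S_0}\|_\alpha\le(1+\eta)|S_0|$.

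(3) We may assume $\delta\le\epsilon/4$, since otherwise the bound exceeds $2$. Let $\mathcal K'_t$ and $u'_t$ belong to $(g,q)$. By \eqref{eq:interleave}, $\mathcal K_{t-\delta}\subseteq\mathcal K'_t\subseteq\mathcal K_{t+\delta}$ for $t\in[0,\epsilon/2]$.

Let $u$ be either $u_t$ or $u'_t$, and let $w=u_{t+\delta}$. Then $u\in\mathcal K_{t+\delta}$ and $\|u\|_\alpha\le\|u_{t-\delta}\|_\alpha$. Minimality of $w$ gives $\langle\nabla F(w),u-w\rangle\ge0$. By Theorem~\ref{thm:bcl},
\[
(\alpha-1)\frac{\|u-w\|_\alpha^2}{\|u\|_\alpha^2}\le1-\frac{\|w\|_\alpha^2}{\|u\|_\alpha^2}\le2\bigl(\phi(t-\delta)-\phi(t+\delta)\bigr).
\]
Also $\|\hat u-\hat w\|_1\le2\|u-w\|_1/\|u\|_1\le2e^{1/4}\|u-w\|_\alpha/\|u\|_\alpha$. Therefore
\[
\|\hat u_t-\hat u'_t\|_1\le4e^{1/4}\sqrt{\frac{8\log N}{\eta}\bigl(\phi(t-\delta)-\phi(t+\delta)\bigr)} .
\]
By telescoping, the average of $\phi(t-\delta)-\phi(t+\delta)$ over $[0,\epsilon/2]$ is at most $4\delta(\log N+\frac14)/\epsilon\le5\delta(\log N)/\epsilon$. The Cauchy--Schwarz inequality and $4e^{1/4}\sqrt{40}<33$ finish the proof.
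\end{proof}

\section{Implementation}\label{sec:impl}

One matrix reduction gives a reduced basis; optimal volumes are not needed. Sort its vectors by the time at which they enter $W_f(p+t)$ and orthonormalize them. This diagonalizes all the matrices $R_s$.

To evaluate the integral in Definition~\ref{def:sel}, take $\epsilon=1$ and an integer $M\ge L$. Put $s_j=\frac14+\frac{j}{4M}$. For $s\in[s_{j-1},s_j]$, Claims~\ref{claim:mult} and~\ref{claim:key} with $\gamma=\Lambda/(2M)$ give
\[
\|z_s-z_{s_j}\|_1\le2\sqrt{\gamma\,(\Phi(R_{s_{j-1}})-\Phi(R_{s_j}))/a}.
\]
The differences of $\Phi$ add up to at most $\mu m^2$. Hence
\[
\Bigl\|\Sel(A)-\frac1M\sum_{j=1}^Mz_{s_j}\Bigr\|_1\le\sqrt{\frac{2\Lambda}{\alpha-1}}\,\frac mM\le\frac{Lm}{M}.
\]
So an error $\xi m$ with $0<\xi\le1$ requires $\lceil L/\xi\rceil$ instances of \eqref{eq:program}. Each instance is unconstrained and strongly convex with modulus at least $a$, and its minimizer lies in the Euclidean ball of radius $m$. Standard convex optimization therefore gives the Lipschitz volume to this accuracy in a number of real operations, including powers, that is polynomial in the size of $X$, $1/\eta$, and $1/\xi$.

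\section{Examples}\label{sec:examples}

The two examples below prove Theorem~\ref{thm:lower}. In both, $D=10\epsilon$ and the isolated pair is $p=(0,D)$.

\subsection{Parallel discs: proof of Theorem~\ref{thm:lower}(a)}

For nonnegative weights, a lower bound of this kind is in \cite{emmz}. We give a proof that allows signs.

Let $\Sigma$ be the boundary of a $(k+1)$-simplex, at level $0$. Attach $n$ cones $B_1,\dots,B_n$ over $\Sigma$, at levels $t_1,\dots,t_n$ with minimum $D$. Orient them so that $\partial B_i=\Sigma$. Then $N=(k+2)n$, and $p$ is the only pair. The chains with boundary in $\Sigma$ are the sums $\sum z_iB_i$. On them $\lambda_{f,p}=\pm\sum z_i$, so $m(f,p)=k+2$.

After adjusting signs, an assignment as in the statement gives vectors $z(t)\in\R^n$ with
\[
\sum_iz_i(t)=1,\qquad\|z(t)\|_1\le2,\qquad z_i(t)=0\ \text{ if }t_i>D+2\epsilon .
\]
They satisfy $\|z(t)-z(t')\|_1\le L'\|t-t'\|_\infty/\epsilon$ whenever $\|t-t'\|_\infty\le\epsilon/4$. Averaging over the permutations of the cones preserves all these properties. So we may assume that $z_i(t)=z_j(t)$ whenever $t_i=t_j$.

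Take $J\ge12$ and $n=\sum_{j=0}^J8^j$. Divide the cones into groups $G_0,\dots,G_J$ with $|G_j|=8^j$, and let $t$ equal $D+3\epsilon j/J$ on $G_j$. Then $z(t)$ vanishes on $G_J$.

Fix a parity, and let $I$ be the union of the groups $G_j$ with $j<J$ of that parity. For each such $j$, lower $G_{j+1}$ to the level of $G_j$, and call the result $t'$. The vector $z(t')$ is constant on each of these sets $G_j\cup G_{j+1}$, so $\sum_{i\in I}|z_i(t')|\le2/9$. Since $\|t-t'\|_\infty=3\epsilon/J$, we get $\sum_{i\in I}|z_i(t)|\le2/9+3L'/J$.

Adding the two parities gives $1\le4/9+6L'/J$, so $L'\ge5J/54$. As $\log N=J\log8+O_k(1)$, this is at least $\frac1{25}\log N$ for large $J$. \qed

\subsection{A complex built from a code: proof of Theorem~\ref{thm:lower}(b)}

We encode linear equations by spheres with holes, as in \cite{cf,hnz}. Codes are used for sensitivity lower bounds in \cite{yz}. The correlation argument in the next lemma follows the idea of fingerprinting lower bounds \cite{buv}.

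\begin{lemma}\label{lem:tv}
Let $n\ge16$ and $T=\lfloor\sqrt n/4\rfloor$. For each $x\in\{0,\dots,T\}^n$, let $P_x$ be a distribution of $y\in\{0,1\}^n$ under which $y_i=0$ if $x_i=0$, and $y_i=1$ if $x_i=T$. Then there are $x,x'$ with $\|x-x'\|_\infty=1$ such that $P_x$ and $P_{x'}$ have total variation distance at least $1/2$.
\end{lemma}

\begin{proof}
Independently for each $i$, choose $(x_i,x'_i)$ uniformly among the $2T$ directed edges of the path $0,1,\dots,T$. Put $\chi=x'-x$, draw $y$ from $P_x$, and let $Y=\langle\chi,y\rangle$.

Given $x$ and $y$, the $\chi_i$ are independent. They equal $1$ if $x_i=0$, equal $-1$ if $x_i=T$, and are uniform signs otherwise. So the conditional mean of $Y$ is $-|\{i\mid x_i=T\}|$, and its conditional variance is at most $|\{i\mid0<x_i<T\}|$. Hence
\[
\mathbb EY=-\frac n{2T},\qquad\operatorname{Var}Y\le\frac n{2T}+n\Bigl(1-\frac1T\Bigr)\le n .
\]
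Chebyshev's inequality gives $\Pr[Y\ge0]\le4T^2/n\le1/4$.

Let $B=\{y\mid\langle\chi,y\rangle<0\}$. We have shown that $\mathbb EP_x(B)\ge3/4$. Exchanging $x$ and $x'$ preserves their joint law and reverses $\chi$, so $\mathbb EP_{x'}(B)\le1/4$. Thus $P_x(B)-P_{x'}(B)\ge1/2$ for some $x,x'$.
\end{proof}

\begin{theoremext}[Gallager \cite{gallager}]
There is $c_0>0$ such that, for arbitrarily large $n$, some system of $n$ homogeneous linear equations over $\Z/2\Z$ in $2n$ variables, with six variables per equation, has no nonzero solution with fewer than $c_0n$ nonzero entries.
\end{theoremext}

The solution space has dimension at least $n$. So we can number the variables $u_1,\dots,u_{2n}$ in such a way that every value of $y=(u_1,\dots,u_n)$ extends to a solution. Add variables $u_0,\bar u_1,\dots,\bar u_n$, the equations $u_0+u_i+\bar u_i=0$ for $1\le i\le n$, and the equation $u_0=1$.

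For each equation $e$, take a copy $\Sigma_e$ of the boundary of a $(k+1)$-simplex. Let $\Sigma$ be the copy for $u_0=1$. For a variable $u$ that occurs in $r$ equations, take a triangulated $(k+1)$-sphere with $O_k(r)$ simplices that has $r$ disjoint top simplices, no two of them joined by an edge. Remove the interiors of these simplices to obtain a connected manifold $M_u$. Glue its boundary spheres to the spheres $\Sigma_e$ of the equations containing $u$. The result is a simplicial complex $X$ with $N=\Theta_k(n)$.

A chain whose boundary lies in $\bigcup_e\Sigma_e$ is constant on each $M_u$. Its boundary on $\Sigma_e$ is the left side of the equation $e$. Hence the chains with boundary $\Sigma$ correspond exactly to the solutions of the system.

For $1\le i\le n$, choose top simplices $\sigma_i$ of $M_{u_i}$ and $\bar\sigma_i$ of $M_{\bar u_i}$. For $x\in\{0,\dots,T\}^n$, define
\[
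f_x(\sigma_i)=D+3\epsilon\max(0,1-2x_i/T),\qquad
f_x(\bar\sigma_i)=D+3\epsilon\max(0,2x_i/T-1).
\]
Let $f_x$ be $0$ on $\Sigma$ and $D$ on all remaining simplices. For each $i$, at least one of $\sigma_i,\bar\sigma_i$ has level $D$. Since $y$ can be prescribed freely, $\Sigma$ bounds in $X_D$. All other classes of degree $k$ are born at level $D$ or later. So $p$ is an isolated pair of every $f_x$.

A $2\epsilon$-volume of $p$ has boundary $\Sigma$ and avoids the simplices of level $D+3\epsilon$. The law $P_x$ of its vector $y$ therefore satisfies the hypothesis of Lemma~\ref{lem:tv}. We obtain $x,x'$ with $\|f_x-f_{x'}\|_\infty\le6\epsilon/T=O_k(\epsilon/\sqrt N)$ such that, under every coupling, the two vectors $y$ differ with probability at least $1/2$. When they differ, the two solutions differ in at least $c_0n$ variables. The two volumes then differ in $\Omega_k(N)$ simplices. \qed

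\section{Concluding remarks}\label{sec:conclusion}

We have shown that the stability theorem extends from diagrams to nearly optimal real volumes, in every degree, at the cost of a factor $\log N$ that cannot be removed. Over $\Z/2\Z$ the volumes themselves cannot be stabilized in general, although their frequencies can.

The results have limitations. A Lipschitz volume has small mass, but it may have many small nonzero coefficients. Its change is bounded relative to $m(f,p)$, which can be much larger than its own mass if volumes shrink quickly between bandwidths $\epsilon$ and $2\epsilon$. For pairs that are not isolated, we stabilize classes and frequencies, and we do not select one chain per pair. Theorem~\ref{thm:freq} comes with no efficient algorithm; computing optimal volumes over $\Z/2\Z$ is already NP-hard \cite{hnz}. The numerical constants are not optimized, and we report no experiments.

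We do not know whether the dependence on $\eta$ in Theorem~\ref{thm:main}, or the exponent $1/2$ in Theorem~\ref{thm:freq}, can be improved.

\end{document}
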